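\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}

\title{\textsc{Gluing and cutting cube tiling codes in high dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cube tiling code is a set of $2^d$ pairwise dichotomous words of length $d$ over an alphabet $S$. Such codes describe the $2$-periodic cube tilings of $\mathbb R^d$. Gluing and cutting connects all of them for $d\le 6$, but not for $d\ge 8$. We determine how much of the family it connects when $d$ and $S$ are large. If $|S|=2^d$, which is enough to write down every isomorphism type, then one class contains all but a fraction $2^{-d+o(d)}$ of the codes. More generally, there is a sharp threshold. For a certain integer $\kappa\ge2$, one class contains almost all codes if $|S|\ge 2^{(1/\kappa+\varepsilon)d}$, while every class is a doubly exponentially small fraction if $2^{\log^3d}\le |S|\le 2^{(1/\kappa-\varepsilon)d}$. We also find an asymptotic formula for the number of cube tiling codes. The main tool is a sharp inequality for partitions of the Boolean cube into subcubes, which was conjectured by Kullmann and Zhao.
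\end{abstract}

\section{Introduction}

Fix a set $S$ of $2r$ \emph{letters}, divided into $r$ pairs $\{s,s'\}$ with $s''=s$. Put $*S=S\cup\{*\}$, and call the elements of $(*S)^d$ \emph{words}. Two words $v,w$ \emph{conflict} at position $i$ if $v_i\in S$ and $w_i=v_i'$. They are \emph{dichotomous} if they conflict somewhere. They form a \emph{twin pair} if they conflict at one position and coincide at all the others. A \emph{polybox code} is a set of pairwise dichotomous words, and a \emph{cube tiling code} is a polybox code $V\subset S^d$ with $2^d$ words. The family $\T(S^d)$ of cube tiling codes corresponds to the $2$-periodic tilings of $\mathbb R^d$ by unit cubes with translation vectors in $\frac1r\mathbb Z^d$.

A twin pair can be \emph{glued} into one word, with $*$ at the position of the conflict. This word can then be \emph{cut} into a new twin pair, using any pair of letters. We call the two steps together a \emph{flip}; in the tiling, a flip slides one column of cubes. Two codes are \emph{strongly equivalent} if a sequence of flips leads from one to the other. The codes $\{s_1,s_1'\}\times\dots\times\{s_d,s_d'\}$ are called \emph{simple}. They are all strongly equivalent, since we can change one position at a time. We call a cube tiling code \emph{tame} if it is strongly equivalent to a simple code, and \emph{wild} otherwise.

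Dutour Sikiri\'c, Itoh and Poyarkov \cite{DIP} used flips to generate cube tilings, and found that all codes are tame for $|S|=4$ and $d\le4$. Mathew, \"Osterg{\aa}rd and Popa \cite{MOP} extended this to $d=5$. Kisielewicz proved it for every alphabet, first for $d\le5$ \cite{K5} and then for $d=6$ \cite{K6}. A code without twin pairs, that is, a counterexample to Keller's conjecture, is wild. Such codes exist for all $d\ge8$ \cite{LS,M} and do not exist for $d=7$ \cite{BHM}. Hence in high dimensions flips do not generate everything, and the question becomes the following.

\medskip
\noindent\textbf{Question 1.} \emph{How large a part of $\T(S^d)$ can be generated from one code by gluing and cutting?}
\medskip

Every cube tiling code is isomorphic to one over an alphabet with $2^d$ letters \cite[Lemma 2.2]{K5}, and this is the alphabet for which codes are counted in \cite{K5,K6}. For it, the answer is ``almost everything''. Throughout the paper $\log$ has base $2$.

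\begin{theorem}\label{main}
If $|S|=2^d$, then the proportion of wild codes in $\T(S^d)$ is at most $2^{-d+O(\log^2d)}$.
\end{theorem}

For smaller alphabets the answer changes abruptly. A \emph{variable} is a pair $x=(i,\{s,s'\})$, and a word $v$ \emph{contains} $x$ if $v_i\in\{s,s'\}$. For a code $P$, let $n(P)$ be the number of variables contained in its words. The \emph{deficiency} of $P$ is
\[
\delta(P)=|P|-n(P).
\]
Let $\kappa$ be the largest integer such that every cube tiling code of deficiency at most $\kappa$, in any dimension and over any alphabet, is tame. Mackey's code \cite{M} shows that $\kappa<2^8$, and we shall see that $\kappa\ge2$.

\begin{theorem}\label{threshold}
For every $\varepsilon>0$ and all sufficiently large $d$ the following holds.
\begin{enumerate}
\item If $|S|\ge2^{(1/\kappa+\varepsilon)d}$, then the proportion of wild codes in $\T(S^d)$ is at most $2^{-\varepsilon d}$.
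\item If $2^{\log^3d}\le|S|\le2^{(1/\kappa-\varepsilon)d}$, then every strong equivalence class contains at most a proportion $\exp(-2^{\varepsilon d})$ of $\T(S^d)$.
\end{enumerate}
\end{theorem}

The method also counts the codes. The exact number is known for $d\le4$, and for $d=5$ with $|S|=4$ \cite{K5,MOP}. For $|S|=4$ the codes correspond to the unique sink orientations of the cube, and Matou\v sek \cite{Ma} showed that there are $d^{\Theta(2^d)}$ of them. For large alphabets we obtain the number itself up to a factor $1+o(1)$. Let $\sigma=\prod_{k\ge1}k^{2^{-k}}=1.6616\ldots$ be Somos' constant.

\begin{theorem}\label{count}
Fix $\varepsilon>0$. If $|S|=2r\ge2^{(1/2+\varepsilon)d}$ and $d\to\infty$, then
\[
|\T(S^d)|=(1+o(1))\,\frac{(\sigma r)^{2^d}}{(d+2)\,r}\,
\exp\Big(\Big(\frac{5\ln2}{12}-\frac13\Big)\frac{2^d}{r}\Big).
\]
In particular, for $|S|=2^d$ we have $|\T(S^d)|\sim 2^{5/6}e^{-2/3}\,(d+2)^{-1}\sigma^{2^d}2^{(d-1)(2^d-1)}$.
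\end{theorem}

For $d=4$ the last expression is about $1.81\cdot10^{16}$. The exact value, computed in \cite{K5}, is about $1.78\cdot10^{16}$.

The number $n(V)$ is the number of parameters of a tiling, studied in \cite{DI}. For cube tiling codes it is at most $2^d-1$, and the codes that attain this bound are built from layers, recursively \cite{LSW}. This answers Question 1 when $d$ is fixed and $|S|\to\infty$. When $d$ grows, losing one parameter costs a factor of about $r$, but the loss can occur in about $2^d$ places. So we have to control codes of every deficiency, and the next theorem makes this possible.

Let $|v|$ be the number of entries of $v$ other than $*$. A polybox code $P\subset(*S)^d$ is a \emph{partition code} if $\sum_{v\in P}2^{-|v|}=1$. It is \emph{nonsingular} if every letter that appears at some position appears at that position in at least two words.

\begin{theorem}\label{def}
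If $P$ is a nonsingular partition code and $n(P)\ge1$, then $n(P)\le4\delta(P)-5$.
\end{theorem}

In the language of satisfiability, partition codes are unsatisfiable hitting clause-sets. Theorem \ref{def} is then the Finiteness Conjecture of Kullmann and Zhao \cite{KZ} for such clause-sets, with their conjectured bound. They proved it for deficiency three, and we are not aware of a proof for any larger deficiency.

\begin{remark}
Our results concern large alphabets and count codes, not isomorphism classes. They do not decide whether every code in dimension seven is tame \cite[Problem 1]{K6}. No computer calculation is used in our arguments.
\end{remark}

\section{Basic notions on polybox codes}

We use the equicomplementary realization of \cite{KP}. A \emph{point} selects one of the two letters of every variable. The \emph{box} $\breve v$ of a word $v$ is the set of points that select all the letters of $v$. In the uniform probability measure on points, $\breve v$ has measure $2^{-|v|}$. Two words are dichotomous exactly when their boxes are disjoint; otherwise we say that they \emph{overlap}. Moreover, $\breve v\subset\breve p$ exactly when $v_i=p_i$ for all $i$ with $p_i\ne*$. Thus a polybox code is a partition code exactly when its boxes cover all points, and the cube tiling codes are the partition codes without stars.

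Let $P$ be a partition code. Give the two letters of each variable $x$ the signs $+1$ and $-1$, and let $\omega_x$ be the sign selected by a point $\omega$. For $v\in P$, let $f_x(v)$ be the sign of the letter of $x$ in $v$, or $0$ if $v$ does not contain $x$. The sets $\{f_x=1\}$ and $\{f_x=-1\}$ are the \emph{sides} of $x$, and their union is the \emph{support} of $x$. Integrating $\prod_{x\in A}\omega_x$ over the boxes of $P$ gives the standard Fourier identity
\begin{equation}\label{fourier}
\sum_{v\in P}2^{-|v|}\prod_{x\in A}f_x(v)=0\qquad\text{for every non-empty set $A$ of variables.}
\end{equation}
We equip $\mathbb R^P$ with the inner product $\langle f,g\rangle=\sum_v2^{-|v|}f(v)g(v)$. By (\ref{fourier}), the constant $1$ and the functions $f_x$ are pairwise orthogonal. So both sides of every variable of $P$ are non-empty, and $\delta(P)\ge1$. This inequality is a case of Tarsi's lemma \cite{AL}.

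\subsection{Fillings and irreducible codes}

If $p$ has $k$ stars and $W\subset(*S)^k$, let $p[W]$ be the set of words obtained by writing the words of $W$ in the places of the stars of $p$. If $P$ and all the $W_p$, $p\in P$, are partition codes, then so is $P[W]=\bigcup_{p\in P}p[W_p]$. Since $n(P[W])\le n(P)+\sum_pn(W_p)$, we have
\begin{equation}\label{add}
\delta(P[W])-1\ \ge\ (\delta(P)-1)+\sum_{p\in P}(\delta(W_p)-1).
\end{equation}
When all the $W_p$ are cube tiling codes, we call $P[W]$ a \emph{filling} of $P$ with \emph{contents} $W_p$. The set of fillings of $P$ is denoted by $\T_P$. A cube tiling code lies in $\T_P$ exactly when each of its boxes lies in a box of $P$. A word $p$ with $m$ stars is an \emph{$m$-cell} of a cube tiling code $V$ if $p[W]\subset V$ for some $W\in\T(S^m)$. We regard the only code in $\T(S^0)$ as simple.

As in \cite{KZ,F}, a partition code $P$ with $|P|\ge2$ is \emph{irreducible} if there is no $Q\subset P$ with $1<|Q|<|P|$ whose boxes form together the box of one word. A partition code with two words consists of $s$ and $s'$ at one position, with stars elsewhere. We call it a \emph{layer code}.

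\begin{lemma}\label{dec}
Every cube tiling code of dimension $d\ge1$ is a filling of an irreducible code. Every irreducible code is a layer code or is nonsingular.
\end{lemma}
\begin{proof}
Among the partition codes $P$ with $|P|\ge2$ and $V\in\T_P$, choose one with the fewest words; $V$ itself is a candidate. If $P$ were reducible, we could replace $Q$ by one word.

Now let $P$ be irreducible with $|P|\ge3$, and suppose that one side of a variable $x$ is a single word $v$. Let $Q$ be the other side. The union of the boxes that do not involve $x$ is invariant under changing $\omega_x$, and so is its complement. Hence the boxes of $Q$ form the box of $v$ with the letter of $x$ complemented. Irreducibility gives $|Q|=1$. Then $Q\cup\{v\}$ is a twin pair, which contradicts irreducibility.
\end{proof}

\subsection{Mergings and lifts}

A \emph{merging} is a family of maps $h_i\colon\hat S\to S$ with $h_i(s')=h_i(s)'$. It acts on words position by position and fixes $*$. It preserves conflicts, so it maps a partition code bijectively onto a partition code. It also preserves twin pairs and simple codes, so it maps tame codes to tame codes. In particular, tameness does not depend on which additional letters are allowed in the flips.

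A \emph{lift} of a partition code $P$ is a partition code, over any alphabet, that some merging maps onto $P$. Let $\delta^*(P)$ be the least deficiency of a lift of $P$. A lift that attains it is called \emph{maximal}.

The boxes of a subcode $Q$ form the box of $q$ exactly when all words of $Q$ have the letters of $q$ and $\sum_{v\in Q}2^{-|v|}=2^{-|q|}$. This condition survives merging. Hence lifts of irreducible codes are irreducible, and the cells of a lift are mapped to cells.

For a variable $x$ at position $i$, join two words of its support if they conflict at $i$ and nowhere else. \emph{In a maximal lift this graph is connected for every $x$.} Otherwise we could give one of its components a new pair of letters at position $i$. All words would stay dichotomous, and we would get a lift with more variables.

\section{Preliminary results}

\subsection{The deficiency of nonsingular codes}

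\begin{proof}[Proof of Theorem \ref{def}]
Let $X$ be the set of variables of $P$, and put $n=|X|$ and $\delta=\delta(P)$. Write $y\prec x$ if the support of $y$ lies in one side of $x$. This is a strict partial order. Two distinct variables \emph{cross} if their supports meet and they are incomparable. Let $\Gamma$ be the graph of crossing pairs on $X$, and let $\nu$ be its matching number.

\smallskip
\emph{Step 1. If $x$ and $y$ cross, then $f_x,f_y,f_xf_y$ are linearly independent.}

The first two functions are non-zero and orthogonal, and $f_xf_y\ne0$. Suppose that $f_xf_y=\alpha f_x+\beta f_y$. If $\alpha=0$, then $f_x$ equals the non-zero constant $\beta$ on the support of $y$, so $y\prec x$. In the same way, $\beta=0$ gives $x\prec y$. If $\alpha\beta\ne0$, then no word contains exactly one of $x$ and $y$, so their supports are equal. Then $\langle f_xf_y,f_x\rangle=\langle f_y,1\rangle=0$, which forces $\alpha=0$. Each case is a contradiction.

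\smallskip
\emph{Step 2. Matchings give dimension.}

Let $Y\subset X$, and let $M$ be a matching of $\Gamma$ inside $Y$. Let $E(Y,M)$ be the span of $1$, of the $f_x$ with $x\in Y$, and of the $f_xf_y$ with $xy\in M$. By (\ref{fourier}), products over disjoint sets of variables are orthogonal. So $E(Y,M)$ is the orthogonal sum of the constants, one line for each unmatched variable, and one three-dimensional space for each edge of $M$. Thus
\[
\dim E(Y,M)=1+|Y|+|M|.
\]
Taking $Y=X$ and using $\dim\mathbb R^P=n+\delta$, we get
\begin{equation}\label{nu}
\nu\le\delta-1.
\end{equation}

\smallskip
\emph{Step 3. Removing a few variables.}

The Tutte--Berge formula \cite{B} states that $\nu$ is the minimum, over $U\subset X$, of $|U|+\sum_C\lfloor|C|/2\rfloor$, where $C$ runs over the components of $\Gamma-U$. Fix a minimizing $U$, and put $Y=X\setminus U$ and $\nu'=\sum_C\lfloor|C|/2\rfloor$. Then $\nu=|U|+\nu'$. The set $Y$ is non-empty because $\nu<n$. Deleting from a maximum matching the edges that meet $U$, we see that $Y$ contains a matching $M$ with $\nu'$ edges.

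Let $q_1$ be the number of isolated vertices of $\Gamma-U$, and let $q_2$ be the number of its other components. Call a side of an isolated vertex \emph{minimal} if it contains the support of no isolated vertex. Call it \emph{bare} if it contains the support of no variable of $Y$. Bare sides are minimal. Let $\ell$ be the number of bare sides.

Minimal sides are pairwise disjoint. Indeed, if sides of two different isolated vertices meet, then these vertices are comparable, and one of the two sides contains the support of the other vertex. We claim that
\begin{equation}\label{q}
q_1+1\le\ell+q_2.
\end{equation}
If $q_1=0$, this holds because $Y\ne\emptyset$. Let $q_1\ge1$. To each non-minimal side assign an isolated vertex that is $\prec$-maximal among those supported in this side. Suppose that the same vertex is assigned to two sides. Then they meet, so one of them contains the support of the variable of the other, against maximality. The assignment is therefore injective, and it misses every $\prec$-maximal isolated vertex. Hence at most $q_1-1$ of the $2q_1$ sides are non-minimal, and at least $q_1+1$ are minimal.

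Let $\Lambda$ be a minimal side of $x$ that is not bare. It contains the support of a non-isolated $y\in Y$. Let $y'\in Y$ cross $y$. The support of $y'$ meets $\Lambda$, and $y'$ does not cross $x$. We cannot have $x\prec y'$, since then $y\prec y'$. Hence the support of $y'$ lies in $\Lambda$. So $\Lambda$ contains the supports of a whole component with at least two vertices. Disjoint sides give different components, and (\ref{q}) follows.

\smallskip
\emph{Step 4. Bare sides give more dimension.}

Let $\Lambda$ be a bare side of $x$. A variable $y\in Y\setminus\{x\}$ whose support meets $\Lambda$ does not cross $x$ and is not supported in $\Lambda$, so $x\prec y$. Thus every $f_y$ with $y\in Y$ is constant on $\Lambda$, and so is every function in $E(Y,M)$. As $P$ is nonsingular, $|\Lambda|\ge2$. Hence there is a non-zero function supported in $\Lambda$ and orthogonal to $1$, and it is orthogonal to $E(Y,M)$. The bare sides are disjoint, so $n+\delta\ge1+(n-|U|)+\nu'+\ell$, that is,
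\begin{equation}\label{ell}
\ell\le\delta-1+|U|-\nu'.
\end{equation}

The components with at least two vertices contain at most $2\nu'+q_2$ vertices in total, and $q_2\le\nu'$. Applying (\ref{q}), (\ref{ell}) and (\ref{nu}) in turn, we obtain
\[
n\le|U|+q_1+2\nu'+q_2\le|U|+\ell+4\nu'-1\le\delta-2+2|U|+3\nu'\le\delta-2+3\nu\le4\delta-5.\qedhere
\]
\end{proof}

\subsection{Codes of small deficiency}

Choose three positions and letters $a,b,c$. The five words that read
\[
abc,\qquad a'b'c',\qquad *bc',\qquad a'{*}c,\qquad ab'{*}
\]
at these positions, and have stars elsewhere, form a partition code. We call it a \emph{pinwheel}. There are $8\binom k3r^3$ pinwheels in $(*S)^k$.

\begin{lemma}\label{pin}
Let $P$ be irreducible and not a layer code. Then $\delta(P)\ge2$ and $|P|\le5(\delta(P)-1)$. If $\delta(P)=2$, then $P$ is a pinwheel.
\end{lemma}
\begin{proof}
The inequalities follow from Lemma \ref{dec} and Theorem \ref{def}. Let $\delta(P)=2$. Then $n=n(P)\le3$, and $P$ divides the $n$-cube into $n+2$ faces. For $n\le2$ the only possibility is the four vertices of a square, which is reducible. So $n=3$.

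A word with one letter would be a side by itself. Hence $P$ consists of edges and vertices, and by counting there are three edges and two vertices. Two parallel edges cannot be adjacent, by irreducibility. They cannot be opposite either, since the third edge would then be parallel and adjacent to them. So the three edges have different directions. Three disjoint edges with different directions have the form $*bc'$, $a'{*}c$, $ab'{*}$.
\end{proof}

The same inequalities hold with $\delta^*$ in place of $\delta$, as we see by applying the lemma to a maximal lift. If $\delta^*(P)=2$, then $P$ is the image of a pinwheel, and so is a pinwheel.

\begin{lemma}\label{tame}
We have $\kappa\ge2$. If $P$ is a partition code with $\delta^*(P)\le\kappa$, then every filling of $P$ with tame contents is tame.
\end{lemma}
\begin{proof}
A flip inside a content is a flip of the filling. Hence all fillings of $P$ with tame contents are strongly equivalent, and it is enough to find one that is tame.

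A layer code or a pinwheel has at most one variable at each position. It therefore has a simple filling, with simple contents. Now let $\delta(V)\le2$, and write $V=P[W]$ with $P$ irreducible. By (\ref{add}), $P$ and all the contents have deficiency at most $2$. By induction on the dimension and Lemma \ref{pin}, $V$ is tame. So $\kappa\ge2$.

For the second statement take a maximal lift $\hat P$. Repeated use of layer codes, always with new letters, gives a tame code of dimension $k$ with $2^k-1$ variables. Fill the words of $\hat P$ with such codes, using new letters for each word. The result has deficiency $\delta(\hat P)\le\kappa$, so it is tame. Extend the merging that sends $\hat P$ to $P$ to the new letters. The image is a tame filling of $P$ with tame contents.
\end{proof}

\begin{lemma}\label{cells}
Let $d\ge m\ge1$. Every $V\in\T(S^d)$ has pairwise disjoint $m$-cells that contain all but at most $5\cdot2^m(\delta^*(V)-1)$ of its words.
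\end{lemma}
\begin{proof}
Passing to a maximal lift, it suffices to prove the bound with $\delta(V)$ in place of $\delta^*(V)$. We use induction on $d$; the case $d=m$ is trivial. Let $d>m$ and $V=P[W]$ with $P$ irreducible. Apply the induction hypothesis to the contents of dimension at least $m$. If $P$ is a layer code, there are no other contents. Otherwise the other contents have at most $2^m|P|\le5\cdot2^m(\delta(P)-1)$ words in total, by Lemma \ref{pin}. Now use (\ref{add}).
\end{proof}

\subsection{Counting partition codes}

From now on $d$ is sufficiently large. We first count codes over an alphabet of polynomial size. The sample in the next proof is an $\varepsilon$-net in the sense of Haussler and Welzl \cite{HW}. For counts of subcube partitions with an unrestricted number of parts, see \cite{ABP,GKW}.

\begin{lemma}\label{small}
Let $|S_0|=2d^3$. The number of partition codes in $(*S_0)^d$ with $c$ words is at most $2^{O(c\log^2d)}$.
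\end{lemma}
\begin{proof}
There are at most $e^{d^2/2}$ words in $(*S_0)^d$. Put $K=d^5$, and let $R$ be a partition code with $c$ words. We choose $T\subset R$ such that every word which overlaps more than $K$ words of $R$ overlaps a word of $T$.

If $c\le K$, take $T=\emptyset$. Otherwise draw $\lceil c/d^2\rceil\le2c/d^2$ words of $R$ independently at random. A given word violates the requirement with probability at most $e^{-d^3}$, so some draw works for all words. As $R$ varies, there are at most $e^c$ possibilities for $T$.

Let $R_k=\{v\in R:|v|=k\}$. Let $\mathcal L_k$ be the list, in a fixed order, of all words $q$ with $|q|=k$ that are dichotomous to every word of $T\cup R_0\cup\dots\cup R_{k-1}$. Clearly $R_k\setminus T\subset\mathcal L_k$.

A word $q\in\mathcal L_k$ overlaps at most $K$ words of $R$, and each of them has at least $k$ letters. One of them, say $v$, covers at least $1/K$ of $\breve q$. So there are at most $\log K$ positions with $v_i\notin\{*,q_i\}$. Since $|v|\ge|q|$, there are also at most $\log K$ positions with $q_i\notin\{*,v_i\}$. Thus $q$ differs from a word of $R$ in at most $10\log d$ positions, and
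\[
|\mathcal L_k|\le cM,\qquad\text{where }M=\big(d(2d^3+1)\big)^{\lceil10\log d\rceil}.
\]

For each word of $R\setminus T$, record its number $k$ of letters and its index in $\mathcal L_k$. These records and $T$ determine $R_0,R_1,\dots,R_d$ one after another. The records form a subset of size at most $c$ of a set of size $(d+1)cM$, and there are at most $(e(d+1)M)^c$ such subsets.
\end{proof}

\begin{lemma}\label{large}
For any alphabet $S$, the number of partition codes $P\subset(*S)^d$ with $|P|=c$ and $\delta^*(P)\ge\delta$ is at most
\[
2^{O(c\log^2d)}\,|S|^{\,c-\delta+\lfloor c/d\rfloor}.
\]
\end{lemma}
\begin{proof}
A maximal lift $\hat P$ has at most $c-\delta$ variables. For each of them choose a spanning tree of the connected graph described in Subsection 2.2. These trees have fewer than $cd$ edges in total.

Merge $\hat P$ into a code $R\subset(*S_0)^d$ by sending the positive letter of each variable to an independent random letter of $S_0$. The two ends of a tree edge acquire a second conflict with probability at most $d/|S_0|\le d^{-2}$. So for some merging this happens to at most $\lfloor c/d\rfloor$ tree edges. Fix such a merging.

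For each position $i$, let $G_i(R)$ be the graph on the words of $R$ that have a letter at $i$, in which two words are adjacent if $i$ is their only conflict. The graphs $G_1(R),\dots,G_d(R)$ have at most $c-\delta+\lfloor c/d\rfloor$ components in total.

The words of $\hat P$ that correspond to an edge of $G_i(R)$ are dichotomous, and they can conflict only at $i$. Hence the corresponding words of $P$ have complementary letters at $i$. So $P$ is determined by $R$ and one letter of $S$ for each component. Now apply Lemma \ref{small}.
\end{proof}

In the rest of the paper we assume that $|S|=2r\ge2^{\log^3d}$. Put $Z_k=|\T(S^k)|$ and $z_k=rZ_k$. Layer codes at one fixed position give $Z_k\ge rZ_{k-1}^2$, that is, $z_k\ge z_{k-1}^2$. Since $z_0=r$, we get $Z_k\ge r^{2^k-1}$. We also get $z_j\le z_k^{2^{j-k}}$ for $j\le k$. Therefore every partition code $P\subset(*S)^k$ satisfies
\begin{equation}\label{fill}
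|\T_P|=r^{-|P|}\prod_{p\in P}z_{k-|p|}\le r^{-|P|}z_k=r^{1-|P|}Z_k .
\end{equation}

Let $\eta_m$ be the sum of $r^{1-|P|}$ over all irreducible $P\subset(*S)^d$ with $\delta^*(P)>m$. The corresponding sum in any dimension $k\le d$ is at most $\eta_m$, since codes can be padded with stars.

\begin{lemma}\label{eta}
Fix an integer $m\ge1$ and a real $\gamma>0$.
\begin{enumerate}
\item We have $\eta_m\le2^{O(\log^2d)}r^{-m}$.
\item At most $r^{-\gamma2^{d-1}}Z_d$ codes $V\in\T(S^d)$ have $\delta^*(V)\ge\gamma2^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
An irreducible code with $\delta^*=\delta\ge2$ has fewer than $5\delta$ words. By Lemma \ref{large}, these codes contribute at most $\lambda^\delta r^{1-\delta+\lfloor5\delta/d\rfloor}$ to $\eta_m$, where $\lambda=2^{O(\log^2d)}=r^{o(1)}$. The terms with $m<\delta<d/5$ add up to at most $2\lambda^{m+1}r^{-m}$. Each term with $\delta\ge d/5$ is at most $r^{-\delta/2}$. This proves the first part.

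For the second part, Lemma \ref{large} with $c=2^d$ gives at most $r^{(1-\gamma+o(1))2^d}$ codes, while $Z_d\ge r^{2^d-1}$.
\end{proof}

\section{Proofs}

\subsection{The case of large alphabets}

Define families $\G_m$ of cube tiling codes recursively. The code of dimension $0$ lies in $\G_m$. A code of positive dimension lies in $\G_m$ if it is a filling of an irreducible $P$ with $\delta^*(P)\le m$, and all its contents lie in $\G_m$. By Lemma \ref{tame}, every code in $\G_\kappa$ is tame.

\begin{lemma}\label{G}
For fixed $m\ge1$, the proportion of codes in $\T(S^d)$ that lie outside $\G_m$ is at most $2^{d+O(\log^2d)}r^{-m}$.
\end{lemma}
\begin{proof}
We first bound the sum of $|\T_P|$ over the irreducible $P\subset(*S)^k$, where $1\le k\le d$. Two layer codes at the same position have no common filling. The common fillings of two layer codes at different positions are the fillings of a code with four words. By (\ref{fill}) there are at most $r^{-3}Z_k$ of these, and there are $\binom k2r^2$ such pairs. So by Bonferroni's inequality the layer codes contribute at most $(1+d^2/r)Z_k$. The other irreducible codes contribute at most $\eta_1Z_k$. Hence
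\begin{equation}\label{total}
\sum_{P\text{ irreducible}}|\T_P|\le(1+1/d)Z_k .
\end{equation}

Let $\rho_k$ be the proportion of codes in $\T(S^k)$ outside $\G_m$, and put $\theta_k=\max_{j\le k}2^{-j}\rho_j$, so that $\theta_0=0$. By Lemma \ref{dec}, a code outside $\G_m$ is a filling of an irreducible $P$, and either $\delta^*(P)>m$ or one of the contents lies outside $\G_m$. For a fixed $P$, the proportion of fillings with such a content is at most
\[
\sum_{p\in P}\rho_{k-|p|}\le\theta_{k-1}\sum_{p\in P}2^{k-|p|}=2^k\theta_{k-1}.
\]
With (\ref{fill}) and (\ref{total}) this gives $\rho_k\le\eta_m+(1+1/d)2^k\theta_{k-1}$. Therefore $\theta_k\le2^{-k}\eta_m+(1+1/d)\theta_{k-1}$, and $\theta_d\le e\eta_m$. Thus $\rho_d\le e2^d\eta_m$, and Lemma \ref{eta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of the first part of Theorem \ref{threshold}]
By Lemma \ref{G}, the proportion of wild codes is at most $2^{d+O(\log^2d)}r^{-\kappa}$. Recall that $\kappa\ge2$. For $r=2^{d-1}$ the bound is at most $2^{-d+O(\log^2d)}$. For $2r\ge2^{(1/\kappa+\varepsilon)d}$ it is at most $2^{-2\varepsilon d+o(d)}$.
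\end{proof}

\subsection{The case of smaller alphabets}

\begin{proof}[Proof of the second part of Theorem \ref{threshold}]
Fix a wild code of deficiency $\kappa+1$, and let $m$ be its dimension. Renaming its letters injectively gives $\Omega(r^{2^m-1-\kappa})$ wild codes in $\T(S^m)$. Repeated use of layer codes gives at least $r^{2^m-1}$ tame ones. Also $Z_m=O(r^{2^m-1})$, because a code has at most $2^m-1$ variables. So there is a constant $\alpha\in(0,1]$ such that $\T(S^m)$ contains at least $\alpha r^{-\kappa}Z_m$ codes of each of the two kinds.

\smallskip
\emph{An invariant.} For every word $p\in(*S)^d$ with $m$ stars, fix a point $\omega^p\in\breve p$, and let $I$ be the set of positions of the stars. For $V\in\T(S^d)$, take the words of $V$ whose letters outside $I$ are selected by $\omega^p$, and restrict them to $I$. Call the resulting set $V^p$. It is a cube tiling code of dimension $m$. If $p$ is a cell of $V$, then $V^p$ is its content.

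A flip of $V$ at a position in $I$ either flips $V^p$ or leaves it unchanged. A flip at a position outside $I$ leaves $V^p$ unchanged. Hence the \emph{kind} of $V^p$, tame or wild, is the same for all $V$ in one strong equivalence class $\mathcal C$.

\smallskip
\emph{Switching.} Put $\gamma=2^{-m}/10$ and $t=2^{d-m-1}$, and let $\mathcal C'=\{V\in\mathcal C:\delta^*(V)<\gamma2^d\}$. By Lemma \ref{cells}, each $V\in\mathcal C'$ has $t$ pairwise disjoint $m$-cells. Choose $b$ of them, where $1\le b\le t$, and replace the content of each by a code of the opposite kind. Counting the choice of $V$ as well, this can be done in at least
\[
|\mathcal C'|\,(t/b)^b\,(\alpha r^{-\kappa}Z_m)^b
\]
ways. We bound the number of ways that lead to a given code $V'$.

Call an $m$-cell $p$ of $V'$ \emph{wrong} if its content is not of the kind that $\mathcal C$ prescribes for $p$. This notion depends only on $V'$ and $\mathcal C$. The $b$ chosen cells are wrong. A cell of $V'$ that is disjoint from all of them is a cell of $V$ with the same content, so it is not wrong. Two cells of $V'$ that overlap share a word, and a word lies in at most $d^m$ cells. Hence $V'$ has at most $b2^md^m$ wrong cells. So there are at most $(e2^md^m)^b$ possibilities for the set of chosen cells, and at most $Z_m^b$ possibilities for their old contents.

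Comparing the two counts, with $b=\lfloor\alpha t\,r^{-\kappa}/(e^22^md^m)\rfloor$, we get
\[
|\mathcal C'|\le\Big(\frac{e2^md^m\,b}{\alpha t\,r^{-\kappa}}\Big)^bZ_d\le e^{-b}Z_d .
\]
Since $r^\kappa\le2^{(1-\kappa\varepsilon)d}$ and $\kappa\ge2$, we have $b\ge2\cdot2^{\varepsilon d}$ for large $d$. By Lemma \ref{eta}, $|\mathcal C\setminus\mathcal C'|\le e^{-2^d}Z_d$. The hypothesis on $|S|$ forces $\varepsilon<1/2$, so $|\mathcal C|\le\exp(-2^{\varepsilon d})Z_d$.
\end{proof}

\subsection{Proof of Theorem \ref{count}}

Let $1\le k\le d$. We write $\xi$ for error terms of absolute value at most $2^{O(\log^2d)}r^{-2}$, uniformly in $k$. By Lemmas \ref{dec} and \ref{pin} and by (\ref{fill}), all but at most $\eta_2Z_k$ codes in $\T(S^k)$ are fillings of a layer code or of a pinwheel. We count these by inclusion and exclusion.

The common fillings of three layer codes at different positions are the fillings of a code with eight words. By (\ref{fill}), all triples together contribute $O(d^3r^{-4})Z_k$. So the number of codes that are fillings of a layer code is
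\[
krZ_{k-1}^2-\binom k2r^2Z_{k-2}^4+\xi Z_k .
\]

A pinwheel $P$ has $Z_{k-3}^2Z_{k-2}^3$ fillings. Let $P'\ne P$ be a layer code or a pinwheel that has a common filling with $P$, and let $j$ be the number of its variables that do not occur in $P$. The non-empty intersections of the boxes of $P$ and $P'$ are the boxes of a partition code $Q=P[W]$, and $\T_P\cap\T_{P'}\subset\T_Q$.

We claim that $|Q|\ge6+j$. If $j=0$, this holds because $P$ does not refine $P'$. Let $j\ge1$. Each new variable has a support of measure at least $3/4$, while the boxes of $P$ have measure at most $1/4$. So it occurs in at least three of the codes $W_p$. As $|W_p|\ge n(W_p)+1$, we get $|Q|\ge5+3j$, and the claim follows.

There are $O(d^6r^{3+j})$ pairs $P,P'$ with a given $j\le3$. By (\ref{fill}), they have $O(d^6r^{-2})Z_k$ common fillings in total. Collecting the terms and multiplying by $r$, we obtain
\[
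z_k=kz_{k-1}^2-\frac1r\binom k2z_{k-2}^4+\frac8r\binom k3z_{k-3}^2z_{k-2}^3+\xi z_k ,
\]
where terms with a zero binomial coefficient are omitted.

The products $z_{k-2}^4$ and $z_{k-3}^2z_{k-2}^3$ are at most $z_k$, so $z_k=kz_{k-1}^2(1+O(d^3/r))$. Using this estimate in dimensions $k-1$ and $k-2$ to simplify the two correction terms, we get
\[
z_k=kz_{k-1}^2\Big(1+\frac{a_k}r+\xi\Big),
\]
where
\[
a_1=0,\qquad a_2=-\frac12,\qquad a_k=-\frac1{2(k-1)}+\frac4{3(k-1)}=\frac5{6(k-1)}\quad(k\ge3).
\]
We have $z_0=r$, and the hypothesis on $r$ gives $2^d\xi=o(1)$. Hence
\[
\ln z_d=2^d\ln r+\sum_{k=1}^d2^{d-k}\Big(\ln k+\frac{a_k}r\Big)+o(1).
\]
Finally,
\[
\sum_{k>d}2^{d-k}\Big(\ln k+\frac{a_k}r\Big)=\ln(d+2)+o(1),\qquad
\sum_{k\ge1}2^{-k}a_k=-\frac18+\frac5{12}\Big(\ln2-\frac12\Big)=\frac{5\ln2}{12}-\frac13 .
\]
Since $\sum_{k\ge1}2^{-k}\ln k=\ln\sigma$ and $Z_d=z_d/r$, the theorem follows.\hfill$\square$

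\section{Some consequences and open problems}

\subsection{Some consequences}

Lemma \ref{G} with $m=2$ describes a typical code explicitly.

\begin{corollary}
Fix $\varepsilon>0$. If $|S|\ge2^{(1/2+\varepsilon)d}$ and $d\to\infty$, then almost every code in $\T(S^d)$ is built recursively from layer codes and pinwheels.
\end{corollary}

The $1$-cells of a code are its twin pairs. So Lemmas \ref{cells} and \ref{eta} show that Keller's conjecture holds for typical codes in a strong form, on both sides of the threshold.

\begin{corollary}
Fix $\gamma>0$, let $d$ be large, and let $|S|=2r\ge2^{\log^3d}$. All but a proportion $r^{-\gamma2^{d-1}}$ of the codes in $\T(S^d)$ contain disjoint twin pairs that cover at least $(1-10\gamma)2^d$ words.
\end{corollary}

Thus, below the threshold, almost every word of a typical code can be flipped, and yet the code is wild.

For $r=1$, partition codes are the partitions of $\{0,1\}^d$ into subcubes. If each subcube is replaced by the clause that it falsifies, they become the unsatisfiable hitting clause-sets. Theorem \ref{def} and Lemma \ref{dec} give the following.

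\begin{corollary}
For each $\delta\ge2$, a nonsingular unsatisfiable hitting clause-set of deficiency $\delta$ has at most $4\delta-5$ variables. So there are only finitely many of them, up to isomorphism. An irreducible partition of $\{0,1\}^n$, $n\ge2$, in which every coordinate is fixed in some part, has at least $5(n+1)/4$ parts.
\end{corollary}

The bound $4\delta-5$ is attained for every $\delta\ge2$. The pinwheel attains it. If two codes with disjoint sets of variables attain it, then so does the code obtained by placing them on the two sides of a new variable. For irreducible partitions, Filmus et al.\ \cite{F} conjecture that the true minimum is $2n-1$.

\subsection{Open problems}

\begin{problem}
Determine $\kappa$. Equivalently, what is the least deficiency of a wild cube tiling code?
\end{problem}

\begin{problem}
Does the second part of Theorem \ref{threshold} remain true for a fixed alphabet, in particular for $|S|=4$?
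\end{problem}

\begin{problem}
What proportion of the isomorphism classes of cube tiling codes in dimension $d$ is tame, as $d\to\infty$?
\end{problem}

\end{document}
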